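\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MISE}{\mathrm{MISE}}

\title{Kernel Density Estimation without Boundary Bias\\ on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a bounded domain, the usual corrections for boundary bias give up non-negativity, unit mass, linearity or the second-order rate of convergence, unless the domain has a special shape. We prove that all four can be kept on every bounded measurable subset of $\R^d$ of positive volume. More generally, every compactly supported probability measure carries a reversible Markov semigroup whose generator is defined on all $C^2$ functions and has $j$th eigenvalue at least $j^{2/d}$. Running this semigroup from the empirical measure gives a kernel density estimator that is always a probability density and has mean integrated squared error $\cO(n^{-4/(d+4)})$. The constant does not depend on the shape of the domain, and the rate is minimax on every set of positive volume. The Markov process is allowed to jump, and for a reason: in every dimension $d\ge2$ there are domains on which no fixed diffusion equation with smooth coefficients attains this rate, under any boundary conditions. We also impose linked boundary conditions in several variables, and show that a binned version of the estimator is obtained from a convex program.
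\end{abstract}

\noindent\textit{Keywords:} density estimation, boundary bias, Markov semigroup, Weyl bound, linked boundary conditions, optimal transport.

\section{Introduction and Background}

Let $X_1,\ldots,X_n$ be independent observations from an unknown density $f_X$ on a known set $\Omega\subset\R^d$. A kernel density estimator (KDE) with bandwidth $\sqrt t$ has the form
\begin{equation}\label{kde}
f(x,t)=\frac1n\sum_{k=1}^nK(x,X_k,t).
\end{equation}
We call it \emph{bona fide} if each $K(\cdot,y,t)$ is a probability density on $\Omega$, which amounts to asking that \eqref{kde} be a density for every sample. On $\R^d$ the Gaussian kernel is bona fide. Its integrated variance is $\cO(n^{-1}t^{-d/2})$, and its bias is $\cO(t)$ when $f_X$ has two square integrable derivatives. The resulting mean integrated squared error (MISE) is $\cO(n^{-4/(d+4)})$.

The boundary bias problem is to retain these properties when $\Omega$ is bounded. Three families of methods are relevant here.
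\begin{enumerate}[label=(\alph*)]
\item Boundary kernels \cite{Jones,MH} and local polynomial estimators \cite{BKO,BK} remove the bias, even on complicated domains, by using kernels that change sign. The estimate can be made non-negative afterwards \cite{JF}, but it then ceases to be of the form \eqref{kde}.
\item Beta and Dirichlet kernels \cite{Chen,BGKO} are non-negative and attain the second-order rate, but do not have unit mass. Bernstein--Durrmeyer kernels \cite{Ciesielski,Derriennic} have all of the desired properties. These constructions depend on the algebraic structure of the interval or the simplex.
\item Diffusion estimators \cite{BGK} solve a parabolic equation with the empirical measure as initial condition. They are bona fide on general domains and are widely used for spatial data \cite{Baddeley,NTMK}. Their bias is of order $t$ only when $f_X$ is compatible with the boundary conditions.
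\end{enumerate}

Our starting point is the paper of Colbrook, Botev, Kuritz \& MacNamara \cite{CBKM}, who constructed a diffusion estimator on $[0,1]$ for densities with $f_X(0)=rf_X(1)$. They showed that its MISE has order $n^{-4/5}$ if $f_X'(0)=f_X'(1)$, and order $n^{-3/4}$ otherwise. Reflecting boundary conditions lose in the same way unless $f_X'(0)=f_X'(1)=0$. They proposed adapting the boundary conditions to the unknown density, and left open the extension to several variables and to non-local conditions. Behind these proposals lies a basic question. \emph{On which domains is there an evolution equation that produces a bona fide KDE with the second-order rate for all smooth densities?}

One would expect the answer to involve the geometry of the boundary. Non-negative weights cannot extrapolate, so they pull the estimate inwards at every corner and tip, and conservation of mass prevents us from correcting each point separately. We show that the answer is nevertheless \emph{every bounded domain}. The set $\Omega$ may have cusps, holes, a fractal boundary or infinitely many components, and need only be measurable. Our results are as follows.
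\begin{itemize}
\item Every probability measure on the unit ball carries a reversible Markov generator that accepts all $C^2$ functions and whose eigenvalues grow at least as fast as in Weyl's law (Theorem~\ref{main}). This is the main theorem.
\item The associated KDE is bona fide and has MISE $\cO(n^{-4/(d+4)})$, uniformly over domains. With a data-driven stopping time it is minimax for every smoothness $0<\beta\le2$, on every set of positive volume (Theorems~\ref{bona}--\ref{minimax}). No boundary condition has to be known or estimated.
\item Boundary conditions alone cannot achieve this. There are H\"older domains in all dimensions $d\geq2$, and Lipschitz domains when $d\ge5$, on which every fixed diffusion equation with smooth coefficients misses the rate, whether its boundary conditions are reflecting, linked or non-local (Theorem~\ref{nogo}).
\item A linked boundary condition can be enforced exactly in several variables, with no loss of rate and no matching of derivatives (Theorem~\ref{linked}).
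\end{itemize}
The rate itself is available from signed estimators, such as projections onto piecewise polynomials. What is new is that a Markov kernel attains it. To our knowledge this was previously established only for special domains like those in (b).

We find the generator by optimizing over all reversible Markov chains on a finite set. The duality between this kind of optimization and Euclidean embeddings is due to Sun, Boyd, Xiao \& Diaconis \cite{SBXD} for the spectral gap, and Kwok, Lau \& Tung \cite{KLT} used sums of eigenvalues to treat higher eigenvalues. The closest continuous results we know are those of Fathi \cite{Fathi} and Cui, Tong \& Zahm \cite{CTZ}. For measures with a smooth moment map, they obtain a reversible diffusion with linear drift and spectral gap one. We need the whole spectrum, a bound on the second-order part of the generator, and arbitrary measures. The key observation is that the dual constraint says that a certain vector field is monotone. Minty's change of variables \cite{Minty}, applied to this field and then to a Brenier map \cite{Brenier}, turns the problem on any set into a problem about cosine series on a cube.

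Section~\ref{model} describes the model, Section~\ref{risk} its statistical properties, Section~\ref{bcs} the role of boundary conditions, and Section~\ref{numerics} the binned estimator. Proofs are collected in the appendices.

\section{The Continuous Model}\label{model}

Let $B$ be the closed unit ball of $\R^d$ and let $\mu$ be a Borel probability measure on $B$. The main example is the uniform distribution on a measurable set $\Omega\subset B$ of positive volume. Other bounded sets are reduced to this case by a dilation. Densities are taken with respect to $\mu$, and $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $L^p(\mu)$ and $L^2(\mu)$. For $u\in C^2(\R^d)$ we write
\[
[u]=\max\Big\{\sup_B|\nabla u|,\ \sup_B\|D^2u\|_{\rm op}\Big\}.
\]

\begin{definition}
A \emph{reversible Markov generator} is a non-negative self-adjoint operator $\A$ on $L^2(\mu)$ such that the operators $P_t=e^{-t\A}$ preserve non-negativity and satisfy $P_t1=1$.
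\end{definition}

Each $P_t$ is then a contraction on every $L^p(\mu)$. Our estimator solves
\begin{equation}\label{evol}
\frac{\partial f}{\partial t}=-\A f,\qquad f(\cdot,0)\,\mu=\frac1n\sum_{k=1}^n\delta_{X_k}.
\end{equation}
Its bias is small if $\A$ is small on smooth functions, and its variance is small if the eigenvalues of $\A$ are large. These two demands can always be met together.

\begin{theorem}[A Generator for Every Measure]\label{main}
There is an absolute constant $C_0$ such that, for every $d\geq1$ and every Borel probability measure $\mu$ on $B$, there is a reversible Markov generator $\A$ with the following properties.
\begin{enumerate}
\item Every $u\in C^2(\R^d)$ lies in the domain of $\A$, and
\[
\|\A u\|_p\le C_0d^2p^3[u]\qquad\text{for all }1\le p<\infty .
\]
\item $\A$ has compact resolvent, and its eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ satisfy $\lambda_j\ge j^{2/d}$.
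\end{enumerate}
\end{theorem}
\begin{proof}
See Appendices \ref{app:lemma}--\ref{app:limit}.
\end{proof}

For the uniform measure on $[-1,1]$, a classical example is the Legendre operator $\A u=-((1-x^2)u')'$, with $\lambda_j=j(j+1)$. The Neumann Laplacian is not an example, because its domain does not contain $u(x)=x$.

\subsection{Finite sets}

The core of Theorem~\ref{main} is the case $\mu=\sum_{i=1}^m\mu_i\delta_{x_i}$, with distinct $x_i\in B$ and $\mu_i>0$. Weights $w_{ik}=w_{ki}\ge0$, $i\neq k$, define a reversible Markov generator by
\[
(\mathbf A_wu)_i=\frac1{\mu_i}\sum_kw_{ik}(u_i-u_k),\qquad \langle\mathbf A_wu,u\rangle=\sum_{i<k}w_{ik}(u_i-u_k)^2 .
\]
We measure the first and second moments of its jumps by
\[
b_i(w)=\frac1{\mu_i}\sum_kw_{ik}(x_i-x_k),\qquad s_i(w)=\frac1{\mu_i}\sum_kw_{ik}|x_i-x_k|^2 .
\]
For $u\in C^2(\R^d)$, Taylor's formula gives
\begin{equation}\label{taylor}
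|(\mathbf A_wu)_i|\le[u]\,\big(|b_i(w)|+s_i(w)\big).
\end{equation}

\begin{proposition}[Weights for a Finite Set]\label{finite}
There are weights $w$ such that $\lambda_j(\mathbf A_w)\ge j^{2/d}$ for $1\le j<m$, and $\big\||b(w)|+s(w)\big\|_p\le C_0d^2p^3$ for $1\le p<\infty$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:finite}.
\end{proof}

\begin{remark}
There is no uniform bound for $p=\infty$, even when $d=1$. Take $x_i=i/m$ and $\mu_i\propto2^{-i}$. The identity $\sum_{i\ge j}\mu_ib_i=\sum_{k<j\le i}w_{ik}(x_i-x_k)$ gives $\sum_{k<j\le i}w_{ik}\le2m\mu_j\|b\|_\infty$. Hence $\sum_kw_{jk}\le3m\mu_j\|b\|_\infty$, and all eigenvalues are at most $6m\|b\|_\infty$. So $\lambda_{m-1}\ge(m-1)^2$ forces $\|\mathbf A_wx\|_\infty=\|b\|_\infty\to\infty$ as $m\to\infty$.
\end{remark}

\subsection{Solution formula and conservation of probability}

Fix $\A$ as in Theorem~\ref{main}, with orthonormal eigenfunctions $\phi_0=1,\phi_1,\phi_2,\ldots$. By the solution of \eqref{evol} we mean the estimator \eqref{kde} with kernel
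\begin{equation}\label{kernel}
K(x,y,t)=\sum_{j\ge0}e^{-\lambda_jt}\phi_j(x)\phi_j(y).
\end{equation}

\begin{theorem}[The Estimator is Bona Fide]\label{bona}
For $\mu$-almost every $y$ and all $t>0$, the series \eqref{kernel} converges in $L^2(\mu)$ to a probability density in the domain of $\A$. Hence, almost surely, $f(\cdot,t)$ is a probability density for all $t>0$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:bona}.
\end{proof}

\section{Risk Bounds and Bandwidth Choice}\label{risk}

We measure the error by $\MISE\{f\}(t)=\E\|f(\cdot,t)-f_X\|_2^2$. The following bounds hold for every $\mu$, $n$ and $t>0$.

\begin{theorem}[Bias and Variance]\label{mise}
If $f_X$ is bounded, then
\[
\int\mathrm{Var}[f(x,t)]\,d\mu(x)\le\frac{\|f_X\|_\infty}{n}\Big(\frac dt\Big)^{d/2}.
\]
If $f_X$ is the restriction of a function in $C^2(\R^d)$, then
\begin{equation}\label{bias}
\|\E f(\cdot,t)-f_X\|_p\le C_0d^2p^3[f_X]\,t,\qquad1\le p<\infty .
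\end{equation}
In that case the choice $t=d\,n^{-2/(d+4)}$ gives
\[
\MISE\{f\}(t)\le\big(\|f_X\|_\infty+64C_0^2d^6[f_X]^2\big)\,n^{-4/(d+4)} .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:risk}.
\end{proof}

The reflecting heat equation typically has bias of order $\sqrt t$ on a boundary layer of width $\sqrt t$. Here there is no such layer. By \eqref{bias} and Markov's inequality with $p=\xi^{1/3}/e$, for $\xi\ge e^3$ the bias exceeds $\xi C_0d^2[f_X]t$ only on a set of measure at most $\exp(-\xi^{1/3})$.

The stopping time can be chosen by a standard hold-out rule. For $n\ge2$, let $f_t$ be the estimator built from the first $n_1=\lceil n/2\rceil$ observations, and let $\hat t$ minimize
\[
\|f_t\|_2^2-\frac2{n-n_1}\sum_{k>n_1}f_t(X_k)\qquad\text{over }t\in\mathcal T=\{2^{-l}:0\le l\le2\log_2n\}.
\]
For $0<\beta\le2$ and $L>1$, let $\Sigma(\beta,L)$ be the set of densities that are restrictions of functions $u$ on $\R^d$ with H\"older norm at most $L$. For $\beta\le1$ this norm is $\sup|u|$ plus the $\beta$-H\"older constant of $u$. For $\beta>1$ it is $\sup|u|+\sup|\nabla u|$ plus the $(\beta-1)$-H\"older constant of $\nabla u$.

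\begin{theorem}[Adaptive Minimax Rate on Every Domain]\label{minimax}
Let $0<\beta\le2$ and $L>1$.
\begin{enumerate}
\item There is a constant $C=C(d,\beta,L)$, independent of $\mu$, such that
\[
\sup_{f_X\in\Sigma(\beta,L)}\E\|f_{\hat t}-f_X\|_2^2\le Cn^{-2\beta/(2\beta+d)} .
\]
\item If $\mu$ is uniform on a measurable set of positive volume, then
\[
\liminf_{n\to\infty}\ n^{2\beta/(2\beta+d)}\inf_{\tilde f}\sup_{f_X\in\Sigma(\beta,L)}\E\|\tilde f-f_X\|_2^2>0,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:risk}.
\end{proof}

Part 2 also shows that the exponent $2/d$ in Theorem~\ref{main} cannot be raised for any such $\mu$.

\begin{remark}
Smoothness is understood here in the ambient space. Suppose instead that the support splits into finitely many measurable pieces, each parametrized by a bounded subset of $\R^k$, and that $f_X$ extends to a $C^2$ function in each parametrization. We may apply Theorem~\ref{main} to each piece and take the direct sum. The additional zero eigenvalues add $\cO(1/n)$ to the variance, and the rate becomes $n^{-4/(k+4)}$. This covers surfaces, networks, and regions across whose barriers $f_X$ is discontinuous.
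\end{remark}

\section{Boundary Conditions in Several Variables}\label{bcs}

\subsection{Failure of local diffusions}

The generator in Theorem~\ref{main} need not be a differential operator. We now show that in general it cannot be replaced by one. Let $\mu$ be uniform on an open set $\Omega\subset B$, and let
\begin{equation}\label{L}
\cL u=\Tr(\mathsf aD^2u)+\mathsf b\cdot\nabla u+\mathsf cu
\end{equation}
have coefficients in $C^\infty(\Omega)$, with $\mathsf a$ symmetric and positive definite. The coefficients may degenerate or blow up at $\partial\Omega$.

\begin{definition}
A \emph{diffusion kernel for $\cL$} is a measurable function $K(x,y,t)$ such that, for each $y\in\Omega$, it is a classical solution of $\partial_tK=\cL K$ in $(x,t)\in\Omega\times(0,\infty)$, each $K(\cdot,y,t)$ is a probability density, and $K(\cdot,y,t)\mu\to\delta_y$ weakly as $t\downarrow0$.
\end{definition}

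The definition prescribes no boundary condition. It therefore covers any conditions, local or not, that lead to a bona fide estimator.

\begin{theorem}[No Choice of Boundary Conditions Suffices]\label{nogo}
Let $d\ge2$, $0<\alpha\le1$ and $\alpha<2(d-1)/(d+2)$. There is a connected open set $\Omega\subset B$ with $\alpha$-H\"older boundary that has the following property. For every operator \eqref{L}, every sequence $K_n$ of diffusion kernels for it, every sequence $t_n\to0$ and every $L>1$, the estimators \eqref{kde} with kernels $K_n$ satisfy
\[
n^{4/(d+4)}\sup_{f_X\in\Sigma(2,L)}\MISE\{f\}(t_n)\longrightarrow\infty .
\]
In particular, for $d\ge5$ this happens on a Lipschitz domain.
\end{theorem}
\begin{proof}
See Appendix \ref{app:nogo}.
\end{proof}

Note that $\cL$ is fixed, while the boundary conditions may change with $n$. The domain is a cylinder carrying infinitely many small spikes. A diffusion must pay for each spike separately, through either drift or variance, and the total is infinite.

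\subsection{Linked boundaries}

When the application dictates a boundary constraint, as the cell cycle does in \cite{CBKM}, it can be added to our model. Let $d\geq 2$ and $\Omega=(0,1)\times D$, where $D\subset\R^{d-1}$ is bounded, measurable and of positive volume. Let $r>0$, and let $T:D\to D$ be a measurable map under which preimages of null sets are null. In the next theorem, densities and the MISE refer to Lebesgue measure.

\begin{theorem}[Multivariate Linked Boundary Conditions]\label{linked}
There is a bona fide KDE on $\Omega$, generated by a reversible Markov semigroup, that almost surely satisfies, for every $t>0$,
\[
f((0,y),t)=r\,f((1,Ty),t)\qquad\text{for almost every }y\in D .
\]
The boundary values are limits along lines in the first coordinate direction. If $f_X$ is the restriction of a $C^2$ function and satisfies the same link, then $\MISE\{f\}(t)\le C(t^2+n^{-1}t^{-d/2})$, with $C$ independent of $n$ and $t$.
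\end{theorem}
\begin{proof}
See Appendix \ref{app:linked}.
\end{proof}

\section{Numerical Approximation of the Estimator}\label{numerics}

Theorem~\ref{main} is obtained by a compactness argument, but the limit is not needed for computation. Partition $B$, up to a $\mu$-null set, into bins $Q_1,\ldots,Q_m$ of masses $\mu_i>0$ and diameters at most $\delta$, and pick $x_i\in Q_i$. We proceed in two steps.
\begin{enumerate}
\item Find weights $w\ge0$ that minimize $\big\||b(w)|+s(w)\big\|_2$ subject to
\begin{equation}\label{program}
\sum_{j=1}^J\lambda_j(\mathbf A_w)\ge\sum_{j=1}^Jj^{2/d},\qquad1\le J<m .
\end{equation}
\item Form the histogram $u_i(0)=\#\{k:X_k\in Q_i\}/(n\mu_i)$, and return the piecewise constant function $u(t)=\exp(-t\mathbf A_w)u(0)$.
\end{enumerate}
The sum of the smallest eigenvalues is a concave function of $w$, so the first step is a convex program. It involves neither the data nor $t$.

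\begin{theorem}[Risk of the Binned Estimator]\label{binned}
The binned estimator is bona fide. If $f_X$ is the restriction of a $C^2$ function, then
\[
\E\|u(t)-f_X\|_2^2\le(2\delta+8C_0d^2t)^2[f_X]^2+\frac{\|f_X\|_\infty}n\Big(\frac{3d}t\Big)^{d/2}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:risk}.
\end{proof}

Taking $\delta=t=n^{-2/(d+4)}$ gives the optimal rate with $\cO(n^{2d/(d+4)})$ bins. The same calculation applies to regression with uncorrelated errors of bounded variance. If $\mu$ is uniform on any $n$ distinct design points in $B$, then $\exp(-t\mathbf A_w)$ is a symmetric doubly stochastic smoother. Its mean squared error over the design is $\cO(n^{-4/(d+4)})$ for $C^2$ regression functions, however irregular the design.

\section{Conclusion}

Every bounded domain of positive volume admits an evolution equation whose solution is a bona fide KDE with the minimax second-order rate. The equation depends only on the domain, and it can be made to respect linked boundary conditions. On rough domains this cannot always be achieved by choosing boundary conditions for a fixed diffusion.

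Several questions remain. We have not optimized the factor $d^2p^3$ in Theorem~\ref{main}, and we have not tested the estimator numerically. The program \eqref{program} has order $m^2$ unknowns, so a sparse or explicit choice of weights would be valuable. It would also be interesting to characterize the domains on which a local diffusion is enough.

\appendix

\section{Proofs of Results in Section \ref{model}}

In this appendix $C$ denotes an absolute constant and $\preceq$ the usual order on symmetric matrices. We use the minimax theorem for bi-affine functions on compact convex sets in finite dimensions. We also use Ky Fan's principle: if $\Pi$ is an orthogonal projection of rank $J$ and $S$ is self-adjoint, then $\Tr(\Pi S)$ is at least the sum of the $J$ smallest eigenvalues of $S$.

\subsection{Transport to a cube}\label{app:lemma}

\begin{lemma}\label{transport}
Let $\nu$ be a finitely supported probability measure on $B$. Let $G:\operatorname{supp}\nu\to\R^m$ be $R$-Lipschitz with $|G|\le R$. Then there are vectors $g_k\in\R^m$, $k\in\mathbb N_0^d$, such that
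\[
\int GG^\top d\nu\preceq\sum_kg_kg_k^\top,\qquad\sum_k\Big(1+\frac{|k|^2}d\Big)|g_k|^2\le2e^2d^2R^2 .
\]
\end{lemma}

\begin{proof}
Let $Q_0=[0,d]^d$ and $Q=[-1,d+1]^d$. By Brenier's theorem \cite{Brenier}, the gradient of some convex function pushes the uniform distribution on $Q_0$ forward to $\nu$. For $z\in\operatorname{supp}\nu$, let $V_z\subset Q_0$ be the set where this gradient equals $z$, so that $|V_z|=\nu(\{z\})|Q_0|$. For $y\in V_z$ and $y'\in V_{z'}$, convexity gives $(y-y')\cdot(z-z')\ge0$, and hence
\[
|(y+z)-(y'+z')|\ge|z-z'| .
\]
Thus the sets $z+V_z\subset Q$ are disjoint, and the function equal to $G(z)$ on $z+V_z$ is $R$-Lipschitz. By Kirszbraun's theorem it has an $R$-Lipschitz extension $\tilde G:Q\to\R^m$. After projecting onto a ball, we may assume $|\tilde G|\le R$. Since $|Q|/|Q_0|\le e^2$,
\[
\int GG^\top d\nu\preceq\frac{e^2}{|Q|}\int_Q\tilde G\tilde G^\top dx=\sum_kg_kg_k^\top .
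\]
Here $g_k$ are the coefficients of $e\tilde G$ in the cosine basis of $Q$, normalized for the measure $dx/|Q|$. Parseval's identity gives $\sum|g_k|^2\le e^2R^2$ and
\[
\frac{\pi^2}{(d+2)^2}\sum_k|k|^2|g_k|^2=\frac{e^2}{|Q|}\int_Q\sum_{l=1}^d|\partial_l\tilde G|^2dx\le e^2dR^2 .
\]
The lemma follows because $d+2\le\pi d$.
\end{proof}

\subsection{Proof of Proposition \ref{finite}}\label{app:finite}

We may assume $m\ge2$.

\medskip\noindent\textbf{Step 1: a minimax problem.}
Define a norm on pairs $(b,s)\in(\R^d)^m\times\R^m$ by
\[
N(b,s)=\sup_{p\ge1}p^{-3}\big\||b|+|s|\big\|_p .
\]
The set $\mathcal W=\{w\ge0:N(b(w),s(w))\le1\}$ is convex. It is compact because $\|s(w)\|_1=2\sum_{i<k}w_{ik}|x_i-x_k|^2$. Let $\mathcal M$ be the convex hull of the operators $J^{-1-2/d}\Pi$, where $1\le J<m$ and $\Pi$ is an orthogonal projection in $L^2(\mu)$ of rank $J$ with $\Pi1=0$. This set is also compact, so we can define
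\[
\kappa=\max_{w\in\mathcal W}\min_{M\in\mathcal M}\Tr(M\mathbf A_w)=\min_{M\in\mathcal M}\max_{w\in\mathcal W}\Tr(M\mathbf A_w).
\]
For a maximizing $w$, projecting onto the first $J$ eigenvectors orthogonal to $1$ gives
\[
J\lambda_J\ge\lambda_1+\dots+\lambda_J\ge\kappa J^{1+2/d}.
\]
The weights $w/\kappa$ therefore prove the proposition, provided that
\begin{equation}\label{goal}
\kappa\ge1/(C_0d^2).
\end{equation}

Fix a minimizing $M$, with eigenvalues $\sigma_1\ge\dots\ge\sigma_m\ge0$ and orthonormal eigenvectors $\psi_1,\ldots,\psi_m$. Define $S$ by $S\psi_j=j^{2/d}\psi_j$. For every orthogonal projection $\Pi$ of rank $J$ we have $\Tr(\Pi S)\ge\sum_{j\le J}j^{2/d}\ge J^{1+2/d}/3$. Taking convex combinations gives
\begin{equation}\label{lower}
\sum_jj^{2/d}\sigma_j=\Tr(MS)\ge\tfrac13 .
\end{equation}
We will prove \eqref{goal} by showing that this sum is at most $Cd^2\kappa$.

\medskip\noindent\textbf{Step 2: the dual constraint.}
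Put $F_i=(\sqrt{\sigma_j}\,\psi_j(x_i))_{j\le m}\in\R^m$. Since $M1=0$,
\[
\sum_i\mu_iF_i=0,\qquad\sum_i\mu_iF_iF_i^\top=\operatorname{diag}(\sigma),\qquad\Tr(M\mathbf A_w)=\sum_{i<k}w_{ik}|F_i-F_k|^2 .
\]
By \eqref{lower} the $F_i$ are not all equal, so $\kappa>0$. Let $\mathcal B$ be the ball of radius $\kappa$ in the norm dual to $N$, for the pairing $\sum_i\mu_i(a_i\cdot b_i+\gamma_is_i)$. By homogeneity, every $w\ge0$ satisfies
\begin{align*}
\sum_{i<k}w_{ik}|F_i-F_k|^2&\le\kappa N(b(w),s(w))\\
&=\max_{(a,\gamma)\in\mathcal B}\sum_{i<k}w_{ik}\big\{(a_i-a_k)\cdot(x_i-x_k)+(\gamma_i+\gamma_k)|x_i-x_k|^2\big\}.
\end{align*}
Apply the minimax theorem again, with $w$ in the simplex $\sum_{i<k}w_{ik}=1$. We obtain a single pair $(a,\gamma)\in\mathcal B$ such that
\begin{equation}\label{dual}
|F_i-F_k|^2\le(a_i-a_k)\cdot(x_i-x_k)+(\gamma_i+\gamma_k)|x_i-x_k|^2\qquad\text{for all }i,k .
\end{equation}

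Let $h_i=\max\{|a_i|,|\gamma_i|\}$. Given $\varphi\ge0$, we can choose $(b,s)$ with $|b_i|+|s_i|=\varphi_i$ and $a_i\cdot b_i+\gamma_is_i=h_i\varphi_i$. Hence
\begin{equation}\label{h}
\int h\varphi\,d\mu\le\kappa\sup_{p\ge1}p^{-3}\|\varphi\|_p ,
\end{equation}
and in particular $\int h\,d\mu\le\kappa$. Split the points into the sets
\[
S_0=\{h\le\kappa\},\qquad S_q=\{2^{q-1}\kappa<h\le2^q\kappa\},\quad q\ge1 .
\]
Markov's inequality gives $\mu(S_q)\le2^{1-q}$. The function $\varphi$ equal to $(1+q)^3$ on $S_q$ therefore satisfies $\|\varphi\|_p^p\le\sum_q2^{1-q}(1+q)^{3p}\le(Cp)^{3p}$. Using it in \eqref{h}, we find
\begin{equation}\label{strata}
\sum_{q\ge0}\mu(S_q)2^q(1+q)^3\le1+\frac2\kappa\int h\varphi\,d\mu\le C .
\end{equation}

\medskip\noindent\textbf{Step 3: $F$ is a Lipschitz function of $d$ variables on each $S_q$.}
Fix $q$ with $S_q$ non-empty and write $\Lambda=2^q\kappa$. For $x_i\in S_q$ put
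\[
y_i=a_i/\Lambda+2x_i,\qquad z_i=(y_i+x_i)/4\in B .
\]
By \eqref{dual} and the inequality $\xi\cdot\eta\le|\xi+\eta|^2/4$, any two points of $S_q$ satisfy
\[
|F_i-F_k|^2\le\Lambda(y_i-y_k)\cdot(x_i-x_k)\le4\Lambda|z_i-z_k|^2 .
\]
Since $F$ has mean zero and $|x_i-x_k|\le2$, \eqref{dual} also gives, for $x_i\in S_q$,
\[
|F_i|^2\le\sum_{k=1}^m\mu_k|F_i-F_k|^2\le6\Big(h_i+\int h\,d\mu\Big)\le12\Lambda .
\]
So $G(z_i)=F_i$ is well defined. Lemma~\ref{transport} applies with $R^2=12\Lambda$ and with $\nu$ the image of $\mu(\cdot\,|S_q)$ under $x_i\mapsto z_i$. Multiply the resulting vectors by $\mu(S_q)^{1/2}$ and call them $v_{q,k}$. For empty $S_q$ put $v_{q,k}=0$. Summing over $q$ and using \eqref{strata}, we obtain
\begin{equation}\label{frame}
\operatorname{diag}(\sigma)\preceq\sum_{q,k}v_{q,k}v_{q,k}^\top,\qquad\sum_{q,k}\theta_{q,k}|v_{q,k}|^2\le Cd^2\kappa,
\end{equation}
where $\theta_{q,k}=(1+q)^3(1+|k|^2/d)$.

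\medskip\noindent\textbf{Step 4: counting.}
For $\tau\ge1$,
\[
\#\{k\in\mathbb N_0^d:|k|^2\le d\tau\}\le e^d\Big(\sum_{l\ge0}e^{-l^2/\tau}\Big)^d\le(2e\sqrt\tau)^d .
\]
Applying this to $\tau/(1+q)^3$, for those $q$ with $(1+q)^3\le\tau$, gives
\[
\#\{(q,k):\theta_{q,k}\le\tau\}\le(2e\sqrt\tau)^d\sum_{q\ge0}(1+q)^{-3d/2}\le(6e\sqrt\tau)^d .
\]
Relabel the pairs $(q,k)$ by $j=1,2,\ldots$ so that $\theta_j$ is non-decreasing. Then $j^{2/d}\le(6e)^2\theta_j$.

Let $\Pi$ be the projection of $\R^m$ onto the orthogonal complement of $v_1,\ldots,v_{J-1}$. Its rank is at least $m-J+1$. By Ky Fan's principle and \eqref{frame},
\[
\sum_{j\ge J}\sigma_j\le\Tr(\Pi\operatorname{diag}(\sigma))\le\sum_{j\ge J}|v_j|^2 .
\]
Multiply by $J^{2/d}-(J-1)^{2/d}$ and sum over $J\geq1$. With \eqref{lower} and \eqref{frame}, this yields
\[
\tfrac13\le\sum_jj^{2/d}\sigma_j\le\sum_jj^{2/d}|v_j|^2\le(6e)^2\sum_j\theta_j|v_j|^2\le Cd^2\kappa ,
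\]
which is \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main}}\label{app:limit}

We pass to the limit by $\Gamma$-convergence, a standard device for Dirichlet forms \cite{Mosco}. In each half-open dyadic cube of side $2^{-l}$ and positive $\mu$-measure, choose a point of $B$ and give it the mass of the cube. Proposition~\ref{finite} supplies an operator $\mathbf A_l$ on the space $V_l\subset L^2(\mu)$ of functions that are constant on these cubes. Let $\cE_l(v)=\langle\mathbf A_lv,v\rangle$ for $v\in V_l$, and $\cE_l(v)=\infty$ otherwise.

Since $L^2(\mu)$ is separable, a subsequence of $\cE_l$ has a $\Gamma$-limit $\cE$, which is a lower semicontinuous quadratic form with values in $[0,\infty]$ \cite[Proposition 6.8, Theorems 8.5 and 11.10]{DalMaso}. Along this subsequence:
\begin{enumerate}[label=(\roman*)]
\item $\cE(v)\le\liminf\cE_l(v_l)$ whenever $v_l\to v$ in $L^2(\mu)$;
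\item every $v$ has a \emph{recovery sequence} $v_l\to v$ with $\cE_l(v_l)\to\cE(v)$.
\end{enumerate}
We write $\cE(\cdot,\cdot)$ for the associated bilinear form.

\medskip\noindent\textbf{The Markov property.}
For $u\in C^2(\R^d)$, let $u_l\in V_l$ agree with $u$ at the chosen points. Then $u_l\to u$ in $L^2(\mu)$, and by \eqref{taylor},
\begin{equation}\label{Alul}
\|\mathbf A_lu_l\|_p\le C_0d^2p^3[u].
\end{equation}
So $\cE(u)<\infty$ by (i), and $\cE$ is a densely defined closed form. Let $\A$ be its operator. Truncating a function to $[0,1]$ does not increase $\cE_l$. Applying (i) to a truncated recovery sequence shows that it does not increase $\cE$ either. Thus $\cE$ is a Dirichlet form, and $e^{-t\A}$ preserves non-negativity \cite[Theorem 1.4.1]{FOT}. Finally, $\cE(1)=0$ by (i), so $e^{-t\A}1=1$.

\medskip\noindent\textbf{Part 1.}
Along a further subsequence, $\mathbf A_lu_l$ converges weakly in $L^2(\mu)$ to some $g$. The bounds \eqref{Alul} define closed convex subsets of $L^2(\mu)$, so they hold for $g$. If $\cE(v)<\infty$ and $v_l$ is a recovery sequence, then
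\[
\cE_l(v_l)\ge\cE_l(u_l)+2\langle\mathbf A_lu_l,v_l-u_l\rangle .
\]
In the limit, $\cE(v)\ge\cE(u)+2\langle g,v-u\rangle$. Taking $v=u+\epsilon\psi$ and letting $\epsilon\to0$ from both sides gives $\cE(u,\psi)=\langle g,\psi\rangle$ for all $\psi$ in the form domain. Hence $u$ lies in the domain of $\A$ and $\A u=g$.

\medskip\noindent\textbf{Part 2.}
Let $v^0,\ldots,v^j$ be orthonormal elements of the form domain, with recovery sequences $v^0_l,\ldots,v_l^j$. Applying (i) to $v_l^i\pm v_l^k$ shows that $\cE_l(v^i_l,v^k_l)\to\cE(v^i,v^k)$. The Gram matrices converge to the identity. For large $l$, the functions $v^i_l$ therefore span a subspace of $V_l$ of dimension $j+1$, on which the maximum of $\cE_l(v)/\|v\|_2^2$ is at least $j^{2/d}$. The same bound follows for $\cE$ on the span of $v^0,\ldots,v^j$. By the min--max principle, $\A$ has compact resolvent and $\lambda_j\ge j^{2/d}$. \qed

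\subsection{Proof of Theorem \ref{bona}}\label{app:bona}

The eigenvalue bound gives
\begin{equation}\label{trace}
\sum_{j\ge1}e^{-2\lambda_jt}\le\int_0^\infty e^{-2t\xi^{2/d}}d\xi=\Gamma(1+d/2)(2t)^{-d/2}\le(d/t)^{d/2}.
\end{equation}
Hence, for almost every $y$, the sum $\sum_je^{-2\lambda_jt}\phi_j(y)^2$ is finite for all $t>0$. For these $y$, the function $K(\cdot,y,t)=P_{t/2}K(\cdot,y,t/2)$ lies in the domain of $\A$, is continuous in $t$ with values in $L^2(\mu)$, and has integral one. For each $t$, $K$ is the integral kernel of the positivity preserving operator $P_t$, so $K\ge0$ almost everywhere. By Fubini's theorem, for almost every $y$ we have $K(\cdot,y,t)\ge0$ for all rational $t>0$, and then for all $t>0$ by continuity. Since the $X_k$ have a density with respect to $\mu$, they almost surely avoid the exceptional set. \qed

\section{Proofs of Theorems \ref{mise}, \ref{minimax} and \ref{binned}}\label{app:risk}

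\begin{proof}[Proof of Theorem \ref{mise}]
We have $\E f(\cdot,t)=P_tf_X$. The integrated variance equals
\[
\frac1n\sum_{j\ge1}e^{-2\lambda_jt}\,\mathrm{Var}[\phi_j(X_1)] .
\]
Since $\mathrm{Var}[\phi_j(X_1)]\le\|f_X\|_\infty$, the first claim follows from \eqref{trace}. The identity $P_tf_X-f_X=-\int_0^tP_\tau\A f_X\,d\tau$, together with contractivity on $L^p(\mu)$, gives \eqref{bias}. The last claim is the sum of the variance bound and the square of \eqref{bias} with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
For part 1, constants depend only on $d,\beta,L$. Let $t\le1$, and convolve the extension of $f_X$ with a smooth, even, compactly supported mollifier at scale $\sqrt t$. The result $u$ satisfies $\|u-f_X\|_\infty\le Ct^{\beta/2}$ and $[u]\le Ct^{\beta/2-1}$. Hence
\[
\|P_tf_X-f_X\|_2\le2\|u-f_X\|_2+t\|\A u\|_2\le Ct^{\beta/2}.
\]
Fix $t\in\mathcal T$ within a factor two of $n^{-2/(2\beta+d)}$. Then $\E\|f_t-f_X\|_2^2\le Cn^{-2\beta/(2\beta+d)}$.

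Condition on the first $n_1$ observations, and put
\[
\Delta(v)=\frac1{n-n_1}\sum_{k>n_1}v(X_k)-\langle v,f_X\rangle,\qquad Z=\max_{\tau\in\mathcal T}\frac{|\Delta(f_\tau-f_t)|}{\|f_\tau-f_t\|_2},
\]
with $0/0=0$. Bounding the maximum of the squares by their sum gives $\E Z^2\le L\,\#\mathcal T/(n-n_1)\le Cn^{-1}\log n$. By the definition of $\hat t$,
\[
\|f_{\hat t}-f_X\|_2^2-\|f_t-f_X\|_2^2\le2\Delta(f_{\hat t}-f_t)\le2Z\big(\|f_{\hat t}-f_X\|_2+\|f_t-f_X\|_2\big).
\]
So $\|f_{\hat t}-f_X\|_2\le\|f_t-f_X\|_2+2Z$, which proves part 1.

For part 2, let $\mu$ be uniform on $\Omega$, and allow constants to depend on $\Omega$. Call a dyadic cube $Q$ of side $h$ \emph{good} if $|Q\cap\Omega|\ge|Q|/2$. By the Lebesgue density theorem, the number of good cubes is of order $h^{-d}$ as $h\to0$. Fix $\psi\in C_c^\infty((0,1)^d)$ with values in $[0,1]$ and equal to one on a set of volume $3/4$. Its rescaled copy $\psi_Q$ on a good cube satisfies
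\[
h^d/4\le\int_\Omega\psi_Q^2\,dx\le\int_\Omega\psi_Q\,dx\le h^d .
\]
Group the good cubes into disjoint pairs $(Q,Q')$, discarding one if necessary. For the $i$th pair let $\chi_i=\psi_Q-c_i\psi_{Q'}$, with $c_i\in[1/4,4]$ chosen so that $\int\chi_i\,d\mu=0$.

For a small fixed $\epsilon>0$, the functions $1+\epsilon h^\beta\sum_i\omega_i\chi_i$ with $\omega_i\in\{0,1\}$ lie in $\Sigma(\beta,L)$ and exceed $1/2$. Two of them that differ in one $\omega_i$ have squared $L^2(\mu)$ distance and $\chi^2$ divergence of order $h^{2\beta+d}$. Take $h$ of order $n^{-1/(2\beta+d)}$, so that the $\chi^2$ divergence between the corresponding product measures is bounded. Assouad's lemma \cite[Theorem 2.12]{Tsybakov} then says that, for some $\omega$, any estimator of $\omega$ errs on a fixed proportion of the coordinates in expectation. The $\chi_i$ have disjoint supports, so the maximal risk is at least a constant times $h^{-d}h^{2\beta+d}=h^{2\beta}$.
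\end{proof}

\begin{proof}[Proof of Theorem \ref{binned}]
The matrix $\exp(-t\mathbf A_w)$ preserves probability densities, so the estimator is bona fide. By Proposition~\ref{finite}, the program is feasible and its value is at most $8C_0d^2$. The constraints imply $\lambda_J\ge J^{2/d}/3$. The variance is therefore bounded as in Theorem~\ref{mise}, with $t/3$ in place of $t$.

Let $f^*$ equal $f_X(x_i)$ on $Q_i$. Both $f_X$ and $\E u(0)$ are uniformly within $\delta[f_X]$ of $f^*$. By \eqref{taylor},
\[
\|\E u(t)-f_X\|_2\le2\delta[f_X]+t\|\mathbf A_wf^*\|_2\le(2\delta+8C_0d^2t)[f_X].\qedhere
\]
\end{proof}

\section{Proofs of Results in Section \ref{bcs}}

\subsection{Proof of Theorem \ref{nogo}}\label{app:nogo}

\noindent\textbf{Step 1: the domain.}
Write $x=(x',x_d)$ and put
\[
\eta=\frac{d+4}{(d+2)(d-1+\alpha)},\qquad\ell_j=\epsilon j^{-\eta},\qquad\rho_j=\ell_j^\alpha\qquad(j\ge1).
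\]
The hypothesis on $\alpha$ says that $\eta(d-1)>1$. For small $\epsilon$, the sum $\sum\ell_j^{d-1}$ is therefore small and $\ell_j\le\rho_j\le1/2$. By packing dyadic cubes in order of decreasing size, we find disjoint balls $\{|x'-\xi_j|<2\ell_j\}$ inside $\{|x'|<1/4\}$. Let
\[
H(x')=\sup_j\rho_j\Big(1-\frac{|x'-\xi_j|}{\ell_j}\Big)_+,\qquad\Omega=\big\{|x'|<\tfrac12,\ -\tfrac12<x_d<H(x')\big\}.
\]
Each term in the supremum has $\alpha$-H\"older constant at most one, and hence so does $H$. The set $\Omega\cap\{x_d>0\}$ consists of disjoint cones $U_j$. Their measures $v_j=\mu(U_j)$ are proportional to $\rho_j\ell_j^{d-1}$, so by the choice of $\eta$,
\begin{equation}\label{diverge}
\sum_jv_j^{(d+2)/(d+4)}=\infty .
\end{equation}

\medskip\noindent\textbf{Step 2: a diffusion kernel is concentrated.}
Let $\cL^*$ be the formal adjoint of $\cL$. For $\zeta\in C_c^\infty(\Omega)$ and any diffusion kernel, $\frac d{dt}\int K\zeta\,d\mu=\int K\cL^*\zeta\,d\mu$. Using this twice gives
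\begin{equation}\label{expand}
\Big|\int K(x,y,t)\zeta(x)\,d\mu(x)-\zeta(y)-t\cL^*\zeta(y)\Big|\le\frac{t^2}2\sup|(\cL^*)^2\zeta| .
\end{equation}
Fix $y$ and let $q(x)=(x-y)\cdot\mathsf a(y)^{-1}(x-y)$. Let $\chi:[0,\infty)\to[0,1]$ be smooth and non-increasing, with $\chi(\xi)=1-\xi$ for $\xi\le1/2$ and $\chi(\xi)=0$ for $\xi\ge1$. For small $\delta$, the function $\zeta=\chi(q/\delta)$ is supported in $\Omega$, and
\[
\cL^*\zeta(y)=-2d/\delta+\cL^*1(y)>-3d/\delta .
\]
For small $t$, \eqref{expand} gives $\int K(1-\zeta)\,d\mu\le3dt/\delta$, while $1-\zeta\ge6dt/\delta$ outside the ellipsoid $\{q\le6dt\}$. So this ellipsoid carries at least half of the mass of $K(\cdot,y,t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{conc}
\int K(x,y,t)^2d\mu(x)\ge c\,t^{-d/2}(\det\mathsf a(y))^{-1/2}\qquad\text{for }t<t_0(y).
\end{equation}
Here $c>0$ depends only on $\Omega$, and $t_0(y)$ depends on $\cL$ but not on the choice of kernel.

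\medskip\noindent\textbf{Step 3: consequences of the optimal rate.}
Let $\varepsilon_n=n^{-2/(d+4)}$. Suppose that, along a subsequence, the maximal MISE is $\cO(\varepsilon_n^2)$. We may assume that $\varepsilon_n/t_n\to\tau\in[0,\infty]$. Put $T_nu=\int K_n(\cdot,y,t_n)u(y)\,d\mu(y)$. On $\Omega$, every $u\in C^2(\R^d)$ is a linear combination of the density $1$ and another member of $\Sigma(2,L)$. The bias part of the MISE therefore gives
\[
\|T_nu-u\|_2\le C_u\varepsilon_n .
\]
The variance part, for $f_X=1$, gives
\[
\iint K_n(x,y,t_n)^2\,d\mu(x)d\mu(y)\le Cn\varepsilon_n^2+\|T_n1\|_2^2\le C'\varepsilon_n^{-d/2}.
\]
By \eqref{conc} and Fatou's lemma,
\begin{equation}\label{det}
c\int(\det\mathsf a)^{-1/2}d\mu\le C'\tau^{-d/2}.
\end{equation}
In particular $\tau<\infty$, so the functions $(T_nu-u)/t_n$ are bounded in $L^2(\mu)$. They have integral zero, and by \eqref{expand} they converge to $\cL u$ as distributions on $\Omega$. Hence they converge weakly in $L^2(\mu)$, and
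\begin{equation}\label{Lu}
\|\cL u\|_2\le C_u\tau,\qquad\int\cL u\,d\mu=0\qquad\text{for all }u\in C^2(\R^d).
\end{equation}
Since $\cL\neq0$, we must have $\tau>0$, so the left side of \eqref{det} is finite. Taking $u=1,x_1,\ldots,x_d$ in \eqref{Lu} shows that $\mathsf c$ and $\mathsf b$ are square integrable. We conclude that
\begin{equation}\label{converge}
\sum_jI_j<\infty,\qquad\text{where }I_j=\int_{U_j}\big(|\mathsf b|^2+\mathsf c^2+(\det\mathsf a)^{-1/2}\big)\,d\mu .
\end{equation}

\medskip\noindent\textbf{Step 4: the cost of one cone.}
Fix $j$ and drop it from the notation. Constants below are independent of $j$. Let
\[
g(x)=\frac{x_d}\rho+\frac{|x'-\xi|^2}{16\rho\ell}-\frac12 .
\]
Then $g<0$ when $|x'-\xi|\le2\ell$ and $x_d\le0$. Multiplying $\rho g_+^3$ by a cutoff in $x'$, we obtain $u\in C^2(\R^d)$ that equals $\rho g_+^3$ on $U$ and vanishes identically near each point of $\Omega\setminus U$. On $U$ we have $|u|+|\nabla u|\le C$ and
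\[
D^2u=6\rho g_+\nabla g\nabla g^\top+3\rho g_+^2D^2g\succeq0,\qquad\det D^2u=\frac{6g_+}\rho\Big(\frac{3g_+^2}{8\ell}\Big)^{d-1}.
\]
The tip $V=U\cap\{x_d>3\rho/4\}$ has measure $4^{-d}v$. On it $g\ge1/4$, so $\det D^2u\ge c/v$. The arithmetic--geometric mean inequality and then Jensen's inequality give
\[
\int_U\Tr(\mathsf aD^2u)\,d\mu\ge c\,v^{-1/d}\int_V(\det\mathsf a)^{1/d}d\mu\ge c'\,v^{1+1/d}I^{-2/d}.
\]
By \eqref{Lu}, the left side equals $-\int_U(\mathsf b\cdot\nabla u+\mathsf cu)\,d\mu$, which is at most $C(vI)^{1/2}$. Rearranging gives $v_j^{(d+2)/(d+4)}\le CI_j$ for every $j$. This is incompatible with \eqref{diverge} and \eqref{converge}. \qed

\subsection{Proof of Theorem \ref{linked}}\label{app:linked}

Let $\omega(x)$ be the Lebesgue probability density on $\Omega$ proportional to $r+(1-r)x_1$, which is the stationary profile found in \cite{CBKM}. Put $d\mu=\omega\,dx$. A function $\omega v$ satisfies the required link precisely when
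\begin{equation}\label{glue}
v(0,y)=v(1,Ty)\qquad\text{for almost every }y\in D .
\end{equation}
Let $\A$ be given by Theorem~\ref{main} for $\mu$, after a dilation, and let $\cE$ be its form. Put $a(\xi)=(\xi(1-\xi))^{3/4}$, so that $1/a\in L^1(0,1)$ and $a'\in L^2(0,1)$. Define
\[
\cE'(v)=\int_\Omega a(x_1)|\partial_1v|^2dx
\]
on those $v\in L^2(\mu)$ that are absolutely continuous on almost every segment $[0,1]\times\{y\}$, make this integral finite, and satisfy \eqref{glue}. By the Cauchy--Schwarz inequality,
\[
\sup_{0\le\xi\le1}|v(\xi,y)|^2+\Big(\int_0^1|\partial_1v(\xi,y)|\,d\xi\Big)^2\le C\int_0^1\big(v^2+a|\partial_1v|^2\big)(\xi,y)\,d\xi .
\]
A Cauchy sequence for $\|v\|_2^2+\cE'(v)$ thus has a subsequence which, on almost every segment, converges uniformly with derivatives converging in $L^1$. The assumption on $T$ ensures that \eqref{glue} passes to the limit. Hence $\cE'$ is closed. Truncation to $[0,1]$ preserves \eqref{glue} and does not increase $\cE'$.

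The sum $\cE+\cE'$ is therefore closed and is not increased by truncation. It vanishes on constants. It is densely defined, since its domain contains all $C^2$ functions that vanish near $x_1=0$ and $x_1=1$. So its operator $\tilde\A$ is a reversible Markov generator. Since $\cE+\cE'\ge\cE$, the min--max principle gives $\lambda_j(\tilde\A)\ge j^{2/d}$.

Let $f(\cdot,t)$ be $\omega$ times the estimator generated by $\tilde\A$. The proof of Theorem~\ref{bona} shows that it is bona fide and that $f(\cdot,t)/\omega$ lies in the domain of $\tilde\A$. In particular, $f(\cdot,t)/\omega$ satisfies \eqref{glue}.

Finally, $u=f_X/\omega$ extends to a $C^2$ function and satisfies \eqref{glue}. Because $a(0)=a(1)=0$, integration by parts gives
\[
(\cE+\cE')(u,v)=\big\langle\A u-\omega^{-1}\partial_1(a\,\partial_1u),\,v\big\rangle
\]
for every $v$ in the form domain. The first argument on the right lies in $L^2(\mu)$, because $a'\in L^2(0,1)$. So $u$ belongs to the domain of $\tilde\A$. The proof of Theorem~\ref{mise} now bounds the $L^2(\mu)$ risk for $u$ by $t^2\|\tilde\A u\|_2^2+\|u\|_\infty n^{-1}(d/t)^{d/2}$. Since $\omega$ is bounded, the theorem follows. \qed

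\end{document}
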